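\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The exceptional strata of an individual family of multiplicative character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$-dimensional complete sums of products of $r$ multiplicative characters evaluated at translates of given rational functions. We bound the codimension of the set of translates on which the sum has weight at least $n+j$ by a geometric invariant of these functions. When the factors occur in conjugate pairs, the invariant equals the codimension up to an error independent of $r$. For generic forms or polynomials of large degree, it follows that square root cancellation holds outside a set of codimension $nr/2-O(1)$; Xu's theorem gives about $r/(2n-2)$. For nonsingular forms in $n\ge3$ variables we obtain $(j+1)r/2-O(1)$ when $j<n$. Under Xu's hypotheses we find the exact optimal bounds for $j=1$ and $j=n-1$ when $r$ is large and even.
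\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the families of character sums
\[S(x)=S(x_1,\dots,x_r):=\sum_{m\in\kappa^n}\prod_{i=1}^r\chi_i(F_i(m+x_i)),\]
where $\kappa$ is a finite field, $\chi_i$ is a multiplicative character of order $d_i$, $F_i$ is a rational function in $n$ variables, and the offsets $x_i\in\kappa^n$ are the parameters. We ask how large the set of offsets without square root cancellation can be. For $n=1$ Weil's bound answers this. For $n\ge2$ the product of the translates is too singular for Katz's estimate \cite{Ka02} to apply.

Call $F_i$ \emph{admissible} if it is $d_i$th-power-free and is invariant under only finitely many translations over the algebraic closure. For admissible $F_i$ and large characteristic, Xu \cite[Theorem 1.1]{Xu} proved a stratification theorem in the sense of Fouvry and Katz \cite{FK} (see also \cite{BKW}). It states that $S(x)=O((\#\kappa)^{(n+j-1)/2})$ outside a subscheme $X_j\subset\A^{nr}$ of codimension at least $\theta_j$, where
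\[\theta_j=\frac{jr}{2(n-1)}+O_n(1)\quad(j<n),\qquad \theta_{n-1}=\Big\lfloor\frac{r-1}2\Big\rfloor,\qquad\theta_n=\Big\lceil\frac{nr}2\Big\rceil.\]
These are the bounds used in the Burgess-type estimates of Pierce and Xu \cite{PX} and of Fouvry, Shparlinski and Xi \cite{FSX}, and we know of no published improvement. Xu proposed $jr/2$ as a goal, and expected that nice $F_i$ would allow better bounds than his.

We show that the answer depends on the $F_i$, and we describe the dependence.

{\bf Notations, Conventions, and Definitions.}
A rational function $F$ comes with a fixed expression $G/H$ as a quotient of nonzero polynomials. Its degree is $\max\{\deg G,\deg H\}$, and $\chi(F)=0$ wherever $GH=0$. For a finite extension $k/\kappa$, we write $S_k$ for the sum over $k^n$ formed with the characters $\chi_i\circ\mathrm N_{k/\kappa}$. The family is \emph{balanced} if $r=2s$ and, after renumbering, $F_{s+i}=F_i$ and $\chi_{s+i}=\ov{\chi_i}$ for $i\le s$. This is the case in the Burgess method.

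Let $Q,R\subset\A^n\times\A^n$ be irreducible subvarieties over an algebraically closed field, with coordinates $(y,y')$ and $(m,m')$ respectively. We say that $(Q,R)$ \emph{splits $F$ modulo $e$} if
\[\square F:=\frac{F(m+y)\,F(m'+y')}{F(m+y')\,F(m'+y)}\]
is an $e$th power in the function field of $Q\times R$. We require here that $GH$ not vanish identically at any of the four arguments. The notion is symmetric in $Q$ and $R$. Let $\gamma(F,e;R)$ be the least codimension in $\A^{2n}$ of a $Q$ such that $(Q,R)$ splits $F$ modulo $e$. Taking $Q$ to be the diagonal shows that $\gamma\le n$. Working over $\ov\kappa$, put
\[\Theta_j:=\frac12\,\min_{\dim R\ge n+j}\ \sum_{i=1}^r\gamma(F_i,d_i;R)\qquad(1\le j\le n).\]

Our main theorem places no condition on the $F_i$ beyond a bound on their degrees.

\begin{theorem}\label{main}
There is a constant $c$ depending only on $n,D$, and there are constants $C,C'$ and a finite set of primes $\mathcal S$ depending only on $n,r,d,D$, with the following property. Suppose that $\deg F_i\le D$ and $d_i\mid d$ for all $i$, and that $\operatorname{char}\kappa\notin\mathcal S$. Then there are closed subschemes $\A^{nr}_\kappa\supset X_1\supset\dots\supset X_n$, the components of each having total degree at most $C'$, such that
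\begin{equation}\label{bound}
|S_k(x)|\le C(\#k)^{(n+j-1)/2}\quad\text{for all finite $k/\kappa$ and all }x\in k^{nr}\setminus X_j(k).
\end{equation}
Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\codim X_j\ge\Theta_j-c$.
\item If the family is balanced, every closed set that can replace $X_j$ in \eqref{bound}, with any value of $C$, has codimension at most $\Theta_j+n-j$. This part holds in every characteristic.
\end{enumerate}
\end{theorem}

Thus $\codim X_j=\Theta_j+O_{n,D}(1)$ for each balanced family. The next theorem gives the outcome for three classes of functions.

\begin{theorem}\label{cases}
Let $n\ge2$ and let all $\chi_i$ be nontrivial. For a suitable choice of $\mathcal S$, the $X_j$ of Theorem \ref{main} satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item Let $D\ge9n^3$, and let $\mathcal V$ be either the space of forms of degree $D$ or the space of polynomials of degree at most $D$. There is a nonzero integer polynomial $\mathfrak D$ on $\mathcal V$, depending only on $\mathcal V$ and $d$, such that if $F_i\in\mathcal V(\kappa)$ and $\mathfrak D(F_i)\ne0$ for all $i$, then
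\[\codim X_1\ge nr/2-c.\]
\item If $n\ge3$ and the $F_i$ are nonsingular forms of degree at least $2$, then
\[\codim X_j\ge(j+1)r/2-c\qquad(1\le j\le n-1).\]
\item If the $F_i$ are admissible and $r\ge2c$, then
\[\codim X_j\ge\begin{cases}\lceil jr/2\rceil&\text{if }j\in\{1,n-1,n\},\\ r-c&\text{if }2\le j\le n-2.\end{cases}\]
\end{enumerate}
\end{theorem}

The $F_i$ may all be equal. In a balanced family there is no cancellation when $x_{s+i}=x_i$ for all $i$, which is a condition of codimension $nr/2$. So (a) is optimal apart from $c$: for generic forms the whole exceptional set has, up to a constant, the dimension of this trivial part of it. Part (b) goes beyond Xu's goal when $r$ is large.

The first bound in (c) is exact for even $r\ge4$. To see this, take quadratic characters and $F_i=m_1\cdots m_n$. Then $S$ is a product of $n$ sums in one variable, and it has weight $n+j$ when the offsets agree in pairs in $j$ coordinates and are distinct in the others. For the second bound take $F_i=1+m_1\cdots m_n$. This is split by $Q=R=\{m_1=0\}^2$, so for even $r$ and $j\le n-2$ Theorem \ref{main}(b) gives $\codim X_j\le r+n-j$. In particular, the goal $jr/2$ cannot be reached for all admissible functions when $3\le j\le n-2$.

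We do not compute $c$, and our bounds improve on Xu's only when $r$ is large in terms of $n$ and $D$. For small $r$ one can intersect our strata with his. We have not decided whether $c$ can be omitted in (a) for balanced families, nor found the best additive constant in the second bound of (c).

\subsection*{Outline of the proof}
Xu's method uses moments over the parameter space, and it produces bounds that are convex in $j$. The bounds in Theorem \ref{cases} are not convex. We argue instead at a single generic point $x$ of $X_j$, after passing to $\C$.

First we choose a base field over which a few parameters can constrain only a few of the $x_i$. Next we show that if the Kummer sheaf is ramified along many divisors not defined over this field, then its weights are controlled by a hypersurface or by the fibers of a map (Proposition \ref{fibration}). Iterating, we reach a subvariety on which all but boundedly many of these divisors cancel (Proposition \ref{witness}). That subvariety produces $R$, and the cancellation produces the varieties $Q$. Part (b) of Theorem \ref{main} is a second moment computation.

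Several devices are adapted from elsewhere. Vanishing theorems based on nontrivial local monodromy are classical; see \cite{CDO}. We construct flows from a Palais--Smale condition as in \cite{Ra}, use covers by acyclic sets in the spirit of \cite{Gr}, and count parameters as in the polynomial method \cite{GK}. Generic polynomials are treated by averaging over all polynomials, following Katz \cite{Ka05}, together with Xu's dichotomy for moments.

\subsection*{Number of exceptional values in a box}
If $I\subset\kappa$ is nonempty, then $X_j$ has at most $C'(\#I)^{\dim X_j}$ points in $I^{nr}$ \cite[Lemma 1.7]{Xu}. Using the trivial bound for $S$ on $X_1$, we obtain an $n$-dimensional form of the mean value estimate behind the Burgess method.

\begin{corollary}
Let $F$ and $\chi$ be as in Theorem \ref{cases}(a), with $r=2s$ and $q=\#\kappa$. Then
\[\sum_{m\in\kappa^n}\Big|\sum_{y\in I^n}\chi(F(m+y))\Big|^{2s}\le Cq^{n/2}(\#I)^{2ns}+C'q^n(\#I)^{ns+c}.\]
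\end{corollary}

\section{Proof of the Main Theorems}

We prove Theorems \ref{main} and \ref{cases} here, using Proposition \ref{fibration} and three lemmas whose proofs are given in \S3.

\subsection{Construction of the stratification}\label{constr}
We may replace $d$ by the least common multiple of the $d_i$, and write $\chi_i=\chi^{e_i}$ with $\chi$ of order $d$ and $0\le e_i<d$. There are finitely many choices of the $e_i$, and we fix one. With $F_i=G_i/H_i$, put
\[A_i(y)=\{m:(G_iH_i)(m+y)=0\},\qquad A_i=A_i(x_i),\qquad f_i(m)=F_i(m+x_i)^{e_i}.\]
Let $\cL_i$ be the Kummer sheaf on $\A^n\setminus A_i$ attached to $f_i^{1/d}$. Let $\wt(x)$ be the largest weight occurring in $H^*_c(\A^n\setminus\bigcup A_i,\bigotimes\cL_i)$, or $-\infty$ if this space is zero. Weights are Frobenius weights over finite fields and Hodge weights over $\C$.

Let $\mathcal P$ be the scheme over $\Z[1/d,\zeta_d]$ parametrizing the $G_i$ and $H_i$. At a point of $\A^{nr}_{\mathcal P}$ of characteristic zero, the weight filtration is computed by an equivariant simplicial resolution of a compactification of the cyclic cover. This resolution spreads out over a dense open subset of the closure of the point, and there it also computes the Frobenius weights \cite{De74,De80}. Apply noetherian induction. After finitely many primes are inverted, $\A^{nr}_{\mathcal P}$ has a finite stratification such that $\wt$ and the Betti numbers are constant on each stratum, for complex points and points over finite fields alike.

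Given the $F_i$, define $X_j$ as the closure of $\{x:\wt(x)\ge n+j\}$. The stratification provides $C$ and $C'$, and the trace formula gives \eqref{bound}. Also, $\dim X_j$ is a constructible function on $\mathcal P$.

It suffices to prove Theorem \ref{main}(a) over $\C$. Indeed, suppose it holds at a complex point lying over $\eta\in\mathcal P$. The varieties $R,Q_i$ realizing $\Theta_j$, and the roots of the $\square F_i$, are defined over a finitely generated ring. So the inequality holds on a dense open subset of the closure of $\eta$. Noetherian induction then leaves only finitely many characteristics.

\subsection{A subvariety that accounts for the weight}\label{secwit}
In arguments over $\C$, a \emph{field} is an algebraically closed subfield of $\C$, of finite transcendence degree, containing the coefficients of the $G_i$ and $H_i$. The smallest one is $K_0$. We write $K\gen a$ for the field generated by $K$ and a finite tuple $a$, and $\td(a/K)$ for its transcendence degree over $K$. We say that $a$ \emph{depends} on $a'$ over $K$ if $\td(a/K\gen{a'})<\td(a/K)$. The \emph{locus} of $a$ over $K$ is the smallest closed $K$-variety containing $a$. A closed subvariety is treated as a tuple by means of its Chow coordinates.

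A finite family of tuples is \emph{$\Delta$-spread} over $K$ if, for every tuple $a$, at most $\Delta\td(a/K)$ of its members depend on $a$ over $K$. A subset of an affine space is \emph{$\Delta$-simple} if it is a Boolean combination of hypersurfaces of degree at most $\Delta$. Their number may be arbitrarily large.

A quantity is \emph{bounded} if it is bounded in terms of $n$, $D$ and $\Delta$; in particular the bound does not involve $r$ or $d$. We say \emph{spread} and \emph{simple} when the parameter is bounded, and we call a field extension bounded when its transcendence degree is. By B\'ezout's theorem, the components of the closure of a simple set have bounded degree. Conversely, any finite union of closed varieties of bounded degree is simple. A spread family remains spread over a bounded extension $K'$: a member that depends on $a$ over $K'$ depends on $K'\gen a$ over $K$, and this can happen only if $\td(a/K')\ge1$.

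Given a local system $\cL$ of rank one and finite order, write $\wt(V)$ for the largest weight in $H^*_c(V,\cL)$. If $V'\subset V$ is open, the long exact sequence shows that
\begin{equation}\label{excision}
\begin{gathered}\text{each of }\wt(V),\ \wt(V'),\ \wt(V\setminus V')\\ \text{is at most the maximum of the other two.}\end{gathered}
\end{equation}

The following proposition is proved in \S\S\ref{sectest}--\ref{secweights}.

\begin{proposition}\label{fibration}
Let $\ov B\subset\A^n$ be an irreducible closed $K$-variety of bounded degree. Let $B_1\subset\ov B$ be a smooth dense open set obtained by removing finitely many $K$-hypersurfaces of bounded degree. Let $E_1,\dots,E_N$ be distinct prime divisors of $\ov B$ of bounded degree, spread over $K$, none of them defined over $K$. Let $\cL$ be a local system of rank one and finite order on $U_1=B_1\setminus\bigcup E_\alpha$, ramified along every $E_\alpha$.

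If $N$ exceeds a bounded constant, then there exist a bounded extension $K_1$ of $K$, a simple dense open $K_1$-subvariety $B_0\subset\ov B$, a nonconstant $K_1$-morphism $\pi:B_0\to W$ with simple fibers, and simple dense open sets $V'\subset V\subset U_1\cap B_0$, such that for every field $K_2\supset K_1$,
\[\wt(V)\le\max\Big\{\wt(V\setminus V'),\ \max_{t\in W}\big(\wt(V'\cap\pi^{-1}(t))+\td(t/K_2)\big)\Big\}.\]
\end{proposition}

Now fix $x\in\C^{nr}$. A \emph{system of level $\Delta$} is a quadruple $(K,J,B,\cM)$ in which
\begin{itemize}
\item $(x_i)_{i\le r}$ is $\Delta$-spread over the field $K$, and $J\subset\{1,\dots,r\}$;
\item $B\subset\A^n$ is an irreducible, locally closed, $\Delta$-simple $K$-variety, with $B\not\subset A_i$ for $i\in J$;
\item $\cM$ is a rank one local system on $B$ whose $d$th power is trivial.
\end{itemize}
To a system we attach $U=B\setminus\bigcup_{i\in J}A_i$ and $\cL=\cM\otimes\bigotimes_{i\in J}\cL_i$.

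A \emph{witness} for the system consists of a bounded extension $K'$ of $K$, a set $J'\subset J$ with $\#(J\setminus J')$ bounded, and an irreducible locally closed $K'$-variety $Z\subset B$ of bounded degree. We require that $Z\not\subset A_i$ for $i\in J'$, and that
\begin{equation}\label{cancel}
d\mid\ord_v\prod_{i\in J'}f_i\quad\text{for every prime divisor $v$ of $\ov Z$ not defined over }K'.
\end{equation}
Its \emph{value} is $\td(m/K\gen x)+\dim Z-\epsilon$, where $m$ is generic on $Z$ over $K'\gen x$. Here $\epsilon=1$ if $Z$ meets $U$ and $\cL$ is nontrivial at the generic point of $Z$, and $\epsilon=0$ otherwise.

\begin{proposition}\label{witness}
Every system has a witness of value at least $\wt(U)$.
\end{proposition}

\begin{proof}
We use induction on $b=\dim B$. For each $i\in J$ choose a $K$-point $a_i$ of the locus of $x_i$ over $K$ such that $B\not\subset A_i(a_i)$. Remove from $\ov B$ all the $A_i(a_i)$, together with further $K$-hypersurfaces of bounded degree, so as to leave a smooth dense open set $B_1\subset B$. By specialization of $x_i$ to $a_i$,
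\begin{equation}\label{depends}
\text{if $B'\subset A_i$ meets $B_1$, then $x_i$ depends on $B'$ over $K$.}
\end{equation}
In particular no component of $A_i\cap B_1$ is defined over $K$. Let $E_1,\dots,E_N$ be the closures of those components, for $i\in J$, along which $\cL$ is ramified. Each $i$ contributes boundedly many, so they are spread. The local system $\cL$ extends to $U_1=B_1\setminus\bigcup E_\alpha$, and hence to $U^+=U\cup U_1$.

\emph{Claim.} Let $K_1$ be a bounded extension of $K$, and let $B_0\subset\ov B$ be a simple open $K_1$-subvariety. Let $V\subset U^+\cap B_0$ be nonempty, simple and locally closed, with $\dim V<b$. Then there is a witness with $K'\supset K_1$ and $Z\subset\ov V\cap B_0$ whose value, even when computed with $K_1$ in place of $K$, is at least $\wt(V)$.

To prove this, let $B'$ be a component of $\ov V$ and put $T=\{i\in J:B'\subset A_i\}$. If $T$ is empty, put $B^*=B'\cap B\cap B_0$ and $\cM^*=\cM|_{B^*}$. Otherwise the generic point of $B'$ lies in $U_1$, and $\#T$ is bounded by \eqref{depends}. In this case obtain $B^*$ from $B'\cap B_1\cap B_0$ by removing those components of $A_i\cap B_1$, for $i\in T$, that miss the generic point of $B'$. The other components are not among the $E_\alpha$ and lie in no $A_i$ with $i\in J\setminus T$. So $\cM\otimes\bigotimes_{i\in T}\cL_i$ extends across them and restricts to a local system $\cM^*$ on $B^*$.

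In both cases $(K_1\gen{B',(x_i)_{i\in T}},J\setminus T,B^*,\cM^*)$ is a system of bounded level. Its open set $U^*$ satisfies $B^*\cap U\subset U^*\subset U^+$, and its local system is $\cL|_{U^*}$. By induction on $b$ we get a witness of the required kind with value at least $\wt(U^*)$. Finally, $V$ and the disjoint union of the sets $U^*$ have a common dense open subset whose complements are simple and of smaller dimension. The claim follows from \eqref{excision} by induction on $\dim V$.

If $N$ is at most the constant of Proposition \ref{fibration}, take $Z=B$, $J'=J$ and $K'=K\gen{E_1,\dots,E_N}$. This witness has value $2b-\epsilon\ge\wt(U)$.

Otherwise apply that proposition with $K_2=K_1\gen x$. By \eqref{excision}, $\wt(U)$ is at most the weight of one of $U\setminus V$, $V\setminus U$, $V\setminus V'$, or else at most $\wt(V'\cap\pi^{-1}(t))+\td(t/K_2)$ for some $t$. The claim settles the first three cases. In the last case apply it to $V'\cap\pi^{-1}(t)$ over $K_1\gen t$. The resulting witness lies in $\pi^{-1}(t)$, so $t=\pi(m)$ and
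\[\td(m/K\gen x)\ge\td(m/K_2)=\td(t/K_2)+\td(m/K_2\gen t).\]
Its value is therefore at least $\wt(U)$.
\end{proof}

\subsection{The lower bound for the codimension}\label{seclower}
Let $x$ be a generic point over $K_0$ of a component of $X_j$, so that $\wt(x)\ge n+j$. Choose a field $K$ that minimizes
\begin{equation}\label{potential}
2\td(K/K_0)+\sum_i\td(x_i/K).
\end{equation}
Comparison with $K\gen a$ shows that $(x_i)$ is $2$-spread over $K$. Proposition \ref{witness} gives a witness $(K',J',Z)$ of value at least $n+j$ for the system with $B=\A^n$, $J=\{1,\dots,r\}$ and $\cM$ trivial. Since $\Delta=2$, bounded quantities now depend only on $n$ and $D$. Let $J''$ be the set of $i\in J'$ such that $x_i$ is independent of $K'$ over $K$. It omits boundedly many indices.

\emph{The variety $R$.} Let $z$ be the tuple of Chow coordinates of $\ov Z$, which has bounded length. Start with $K_0$, and keep adjoining $2n$-tuples from $K\gen x$ as long as one of them lowers the transcendence degree of $z$. This ends with a bounded extension $L$ of $K_0$, contained in $K\gen x$, such that
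\begin{equation}\label{indep}
z\text{ is independent over $L$ of every $2n$-tuple from }K\gen x.
\end{equation}
Let $(m,m')$ be generic on $Z\times Z$ over $K'\gen x$, and let $R$ be its locus over $L$. Then $Z\times Z\subset R$ and
\[\dim R\ge\td(m/K\gen x)+\dim Z\ge n+j.\]
For $i\in J''$ put $g_i=f_i(m)/f_i(m')\in\C(R)^\times$. Let $\mathcal E_i$ be the set of prime divisors $E$ of $R$, not defined over $L$, with $d\nmid\ord_Eg_i$. They are defined over $L\gen{x_i}$.

\emph{Each $E\in\mathcal E_i$ is defined over $KL$ or over $L\gen{x_{i'}}$ for some $i'\ne i$.} Let $P$ and $\tilde R$ be the loci of $z$ and of $(z,m,m')$ over $L$. Shrink them over $L$, symmetrically in $m$ and $m'$. We may then assume that $\tilde R\to P$ is smooth with irreducible fibers, and that $\tilde R\to R$ is smooth with image in the smooth locus. The fiber over $z$ is dense in $\ov Z\times\ov Z$.

Since $E$ is not defined over $L$, it meets the image of $\tilde R$. Let $\tilde E$ be a component of its preimage, so that $\ord_{\tilde E}g_i=\ord_Eg_i\ne0$. If $\tilde E$ did not dominate $P$, it would be the preimage of a divisor of $P$. It would then be stable under the exchange of $m$ and $m'$, which is impossible because this exchange inverts $g_i$. So $\tilde E$ dominates $P$. By \eqref{indep} its fiber over $z$ is a generic fiber, hence reduced. Up to exchanging $m$ and $m'$, this fiber has a component dense in $v\times\ov Z$, where $v$ is a prime divisor of $\ov Z$ with $d\nmid\ord_vf_i$.

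If $v$ is not defined over $K'$, then \eqref{cancel} gives $i'\in J'\setminus\{i\}$ with $v\subset A_{i'}$, and we put $y=x_{i'}$. If $v$ is defined over $K'$, then $v\subset A_i(y)$ for all $y$ in the locus of $x_i$ over $K$, because $i\in J''$. In this case we put $i'=i$ and choose a $K$-point $y$ of that locus with $Z\not\subset A_i(y)$. In both cases $A_{i'}(y)$ contains $v$ but not $Z$. By \eqref{indep}, $z$ is generic on $P$ over $L\gen{x_i,y}$. Hence $A_{i'}(y)\times\A^n$ contains $E$ but not $R$. So $E$ is defined over $L\gen y$, as asserted.

\emph{The varieties $Q_i$.} For $i\in J''$ let $L_i=L\gen{\mathcal E_i}\subset L\gen{x_i}$. The Kummer cover defined by $g_i^{1/d}$ is \'etale over a smooth dense open $L_i$-subvariety of $R$. The group $H^1(-,\mu_d)$ is unchanged by extension of algebraically closed fields. Therefore $\theta(g_i)/g_i$ is a $d$th power in $\C(R)$ for every $\theta\in\operatorname{Aut}(\C/L_i)$. Choose $\theta$ so that $x_i'=\theta(x_i)$ is independent of $x_i$ over $L_i$, and let $Q_i$ be the locus of $(x_i,x_i')$ over $L$. Then
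\begin{equation}\label{dimQ}
\dim Q_i=\td(x_i/L)+\td(x_i/L_i).
\end{equation}

The element $\square F_i$ of $L(Q_i\times R)$ becomes a $d_i$th power when the constants are extended from $L(Q_i)$ to $\C$. By Hilbert's Theorem 90 it equals $ag^{d_i}$, with $a\in L(Q_i)$ and $g\in L(Q_i\times R)$. As $R$ contains the diagonal of $Z$, it has an $L$-point $(m_0,m_0)$ with $m_0\notin A_i(x_i)\cup A_i(x_i')$. At this point $\square F_i=1$. Using a resolution of $R$, take a place of $L(Q_i\times R)$ over $L(Q_i)$ centered there with residue field $L(Q_i)$. Evaluating at it shows that $a$ is a $d_i$th power. So $(Q_i,R)$ splits $F_i$ modulo $d_i$.

\emph{Conclusion.} Put $L_i=L$ for $i\notin J''$. We apply Lemma \ref{shared} over $KL$, then compare the values of \eqref{potential} at $K$ and at $L$, and finally use \eqref{dimQ}:
\begin{align*}
2\td(x/K_0)&\le2\td(L/K_0)+2\td(K/K_0)+\sum_i\big(\td(x_i/K)+\td(x_i/L_i)\big)\\
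&\le4\td(L/K_0)+\sum_i\big(\td(x_i/L)+\td(x_i/L_i)\big)\\
&\le\sum_i\big(2n-\gamma(F_i,d_i;R)\big)+2c,
\end{align*}
with $c$ bounded. In other words,
\begin{equation}\label{lower}
nr-\td(x/K_0)\ge\frac12\sum_i\gamma(F_i,d_i;R)-c.
\end{equation}
The left side is the codimension of our component. This proves Theorem \ref{main}(a).

\subsection{The upper bound for the codimension}
Let the family be balanced, and suppose that \eqref{bound} holds outside a closed set $X$. Choose $R$ and $Q_1,\dots,Q_s$ realizing $\Theta_j$, so that $\sum_{i\le s}\dim Q_i=nr-\Theta_j$. Let $k$ run through large finite fields over which these varieties and the roots of the $\square F_i$ are defined. Put $q=\#k$ and $\phi_i=\chi_i\circ\mathrm N_{k/\kappa}\circ F_i$.

Let $p_i$ and $p_i'$ be the dimensions of the two projections of $Q_i$. Exchanging $y$ and $y'$ if necessary, assume that $p_i\ge p_i'$. Shrink $Q_i$ so that all nonempty fibers of both projections have the generic dimension. Define
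\[\mu_i(y,y'')=q^{p_i'-2\dim Q_i}\,\#\{y':(y,y'),(y'',y')\in Q_i(k)\}.\]
Then $\sum\mu_i\ll1$ and $\max\mu_i\ll q^{-\dim Q_i}$. With $\mu(x)=\prod_{i\le s}\mu_i(x_i,x_{s+i})$, expanding the square gives
\[\sum_x\mu(x)|S_k(x)|^2=\sum_{m,m'}\ \prod_{i\le s}\bigg(q^{p_i'-2\dim Q_i}\sum_{y'}\Big|\sum_{y:(y,y')\in Q_i(k)}\phi_i(m+y)\ov{\phi_i(m'+y)}\Big|^2\bigg).\]
Every term is nonnegative. For $(m,m')$ in a dense open subset of $R$, the character takes the value $1$ on $\square F_i$ at all but $O(q^{\dim Q_i-1})$ points of $Q_i(k)$. For such $(m,m')$, the absolute values of the inner sums add up to $\gg q^{\dim Q_i}$. Only $O(q^{p_i'})$ values of $y'$ occur, so each factor is $\gg1$ by the Cauchy--Schwarz inequality. Hence
\[q^{n+j}\ll\sum_x\mu(x)|S_k(x)|^2\ll q^{n+j-1}+q^{\dim X-(nr-\Theta_j)+2n}.\]
Letting $q\to\infty$ gives $\codim X\le\Theta_j+n-j$. This proves Theorem \ref{main}(b).

\subsection{The three classes of functions}
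Theorem \ref{cases}(a) follows from Theorem \ref{main}(a) and Lemma \ref{generic}, on taking for $\mathfrak D$ the product of the $\mathfrak D_e$ over the divisors $e>1$ of $d$. The hypotheses and conclusions of (b) and (c) are constructible conditions on $\mathcal P$, so we may prove them over $\C$.

Let $\dim R\ge n+j$. For a nonsingular form and $j<n$, Lemma \ref{split} gives $\gamma(F_i,d_i;R)\ge j+1$. For an admissible function and $j\ge2$, it gives $\gamma(F_i,d_i;R)\ge2$. This proves (b) and the second bound in (c).

For the first bound in (c), let $j\in\{1,n-1\}$ and keep the notation of \S\ref{seclower}. If $\gamma(F_i,d_i;R)\ge j+1$ for all $i$, then \eqref{lower} is enough, since $r\ge2c$. Otherwise Lemma \ref{split}(1), with $Q$ and $R$ exchanged if $j=n-1$, shows that $R=\{m-m'\in\mathfrak h\}$ for a $j$-dimensional linear subspace $\mathfrak h$ defined over $K_0$. So $Z$ lies in a coset of $\mathfrak h$. Its value is at least $n+j$, which forces $\dim Z=j$, $\td(m/K\gen x)=n$ and $\epsilon=0$. Thus $\prod_{i\le r}f_i$ is a $d$th power on a generic coset of $\mathfrak h$. For $j=n$ the same conclusion holds with $\mathfrak h=\C^n$, directly from $\wt(x)=2n$.

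A generic coset of $\mathfrak h$ meets any prime divisor that is not $\mathfrak h$-invariant transversally at a generic point. So each such component of the divisor of $f_i$ lies in $A_{i'}$ for some $i'\ne i$. Let $L_i$ now be the field generated over $K_0$ by these components. By admissibility their common stabilizer meets $\mathfrak h$ trivially, so $\td(x_i/L_i)\le n-j$. Lemma \ref{shared} gives $2\td(x/K_0)\le r(2n-j)$. Hence the codimension is at least $jr/2$, and Theorem \ref{cases} is proved.

\section{Lemmas and their proofs}

The first three subsections prove Proposition \ref{fibration}. We keep its notation and put $b=\dim\ov B$. An integer $\Lambda$ will be chosen in \S\ref{secweights}. Until then, bounded quantities do not depend on $\Lambda$, and $N$ is assumed large in terms of $n,D,\Delta,\Lambda$. In these subsections the constants implied by $\ll$ may depend on all the data except the variable point. Only exponents and degrees need to be bounded.

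\subsection{A fibration and a supply of test functions}\label{sectest}
Let $g$ be the irregularity of a smooth projective model of $\ov B$. It is at most the genus of a general linear curve section, so it is bounded. Call a rational function on $\ov B$ \emph{small} if its general level set has degree at most $\deg\ov B+(g+1)\max\deg E_\alpha$. The coordinate functions are small.

Consider a tuple of $\nu$ algebraically independent small functions. Call $E_\alpha$ \emph{horizontal} if $\ord_{E_\alpha}$ is trivial on the subfield of $\C(\ov B)$ that they generate. The varieties $\ov B$ equipped with such tuples form a bounded family. Apply Stein factorization, generic smoothness and noetherian induction to this family. We obtain a principal open set $B_0\subset\ov B$ and a smooth surjection $\pi:B_0\to W$ with irreducible fibers, where $W$ is a smooth closed subvariety of an affine space and $\C(W)$ is the algebraic closure of our subfield in $\C(\ov B)$. All of these are given by boundedly many equations of bounded degree, so they are defined over a bounded extension $K_1$ of $K$.

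There is a bounded $\Delta_1$, the same for all tuples, such that at most $\Delta_1\#\mathcal A$ of the divisors $E_\alpha$ depend over $K_1$ on any given set $\mathcal A$ of them. Put $\eta=1/(2+8\Delta_1)$. Fix a tuple with at most $\eta^{\nu+1}N$ horizontal divisors, and with $\nu$ as small as possible. A tuple of $b$ independent coordinates qualifies and the empty tuple does not, so $1\le\nu\le b$.

Call $E_\alpha$ \emph{vertical} if it is neither horizontal nor defined over $K_1$. Then $E_\alpha\cap B_0=\pi^{-1}(E'_\alpha)$ for a prime divisor $E'_\alpha$ of $W$. A set $\tau$ of at most $b$ other vertical divisors \emph{constrains} $E_\alpha$ if $E_\alpha$ depends over $K_1$ on $\tau$ together with all the horizontal divisors. Choose a bounded $M$ with $(1-\eta^{(\nu+1)b})^M\le\frac12$. A vertical $E_\alpha$ is \emph{good} if some set $T_\alpha$ of at most $bM$ other vertical divisors meets every set that constrains it.

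\begin{lemma}\label{good}
The number of divisors that are not good is at most $\frac12\eta^\nu N$ plus a bounded quantity.
\end{lemma}
\begin{proof}
Let $E_\alpha$ be vertical and not good. By considering a maximal disjoint collection of constraining sets, we see that it is constrained by the empty set or by $M$ disjoint sets. Form $\mathcal A$ from all horizontal divisors and from each vertical one independently with probability $\eta^{\nu+1}$. Then $E_\alpha$ depends on $\mathcal A$ with probability at least $\frac12$, and the expected size of $\mathcal A$ is at most $2\eta^{\nu+1}N$. So there are at most $4\Delta_1\eta^{\nu+1}N$ such $E_\alpha$. It remains to add the horizontal divisors and the boundedly many that are defined over $K_1$.
\end{proof}

\begin{lemma}\label{test}
There are $\Lambda$ groups, each consisting of $\nu$ algebraically independent small functions in $\C(W)$, with the following properties. We call their members \emph{test functions}.
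\begin{enumerate}[label=(\arabic*)]
\item The poles of a test function on $W$ are simple, and are of the form $E'_\alpha$ with $E_\alpha$ good.
\item There is a bounded $s_0$ such that $\prod_\varphi(1+|\varphi|)\ll\max_\varphi(1+|\varphi|)^{s_0}$ away from the poles, where $\varphi$ runs over all test functions.
\end{enumerate}
\end{lemma}
\begin{proof}
The conjugates of a vertical $E_\alpha$ over $K_1$ form a family whose total space dominates $\ov B$. By flattening \cite[5.2.2]{RG} and resolution, there is a smooth projective $K_1$-model $\tilde B$, dominating the projective closures of $\ov B$ and $W$, over which the closures of all these total spaces are flat. Then no point of $\tilde B$ lies on all members of one family. So if a point lies on the strict transform $\tilde E_\alpha$, then $E_\alpha$ depends on that point over $K_1$. Hence each point of $\tilde B$ lies on at most a bounded number $s_0$ of the vertical $\tilde E_\alpha$.

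From any set of more than boundedly many vertical divisors we can select $g+1$, none defined over the field generated by $K_1$ and the preceding ones. Let $\mathcal D$ be the sum of their strict transforms. Its class in $\operatorname{Pic}\tilde B$ is defined over an extension of $K_1$ of transcendence degree at most $g$, whereas $\td(\mathcal D/K_1)>g$. So some $\theta\in\operatorname{Aut}(\C/K_1)$ fixes the class and moves $\mathcal D$. Then $\theta\mathcal D-\mathcal D$ is the divisor of a nonconstant small function $\varphi$. No component of this divisor dominates $W$, so $\varphi\in\C(W)$. Its poles are simple and are among the selected divisors.

We build the groups one function at a time, using only good divisors and never reusing one. Suppose the current group has $\nu'<\nu$ members. By the minimality of $\nu$, more than $\eta^{\nu'+1}N\ge\eta^\nu N$ divisors are horizontal for these members. By Lemma \ref{good}, as many of them as we need are good and unused. A function constructed from them has a pole that is horizontal for the current members, so it is transcendental over those members.

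This gives (1). At each point of $\tilde B$ all but at most $s_0$ test functions are regular, so (2) follows by compactness.
\end{proof}

\subsection{Tubes around the poles}\label{sectubes}
Fix a test function $\varphi$ and put $\psi=1/\varphi$. The \emph{walls} are the hypersurfaces removed in forming $B_1$, and those $E_\beta$ that are not poles of $\varphi$. Cut out each wall $\beta$ in $B_0$ by boundedly many functions $G_{\beta l}$ of bounded degree defined over $K_1\gen\beta$. For a vertical wall, take functions pulled back from $W$.

Regard $B_0$ as a closed subvariety of $\A^{n+1}$. For a set $\sigma$ of walls and a holomorphic tangent vector $\xi$ at a point $m\in B_0\setminus\bigcup\sigma$, put
\[\|\xi\|_\sigma=\max\bigg\{\frac{|\xi|}{1+|m|},\ |d\pi(\xi)|,\ \max_{\beta\in\sigma}\frac{\max_l|dG_{\beta l}(\xi)|}{\max_l|G_{\beta l}(m)|}\bigg\},\]
where $|\cdot|$ is the maximum norm. We use the same notation for the dual norm, and omit $\sigma$ when it is the set of all walls. A path of finite length for $\|\cdot\|$ stays in a compact subset of the complement of the walls.

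\begin{lemma}\label{transverse}
There are a bounded $u_0\ge1$ and a closed set $\Sigma_\varphi\subset W$, of codimension at least $2$ and bounded total degree, with the following property. Put $\lambda_\varphi(t)=2+|t|+1/\operatorname{dist}(t,\Sigma_\varphi)$. If $m$ lies on no wall, $t=\pi(m)\notin\Sigma_\varphi$ and $|\psi(t)|\le1$, then
\[|\psi(t)|+\|d\psi(m)\|\gg\lambda_\varphi(t)^{-u_0}\qquad\text{and}\qquad|d\psi(t)|\ll\lambda_\varphi(t)^{u_0}.\]
\end{lemma}
\begin{proof}
Let $E'_\alpha$ be a pole of $\varphi$. Take the reduced echelon basis of the space of polynomials of degree at most $\deg E'_\alpha$ that vanish on it. Some member $G_\alpha$ has a coefficient outside $K_1$. Choose a $K_1$-derivation $\partial$ of $K_1\gen{E_\alpha}$ that does not kill this coefficient, and apply it to the coefficients of $G_\alpha$. The polynomial $\partial G_\alpha$ is nonzero and its pivot coefficients are zero, so it does not vanish on $E'_\alpha$. Let $\Sigma_\varphi$ be the union of the indeterminacy locus of $\varphi$, the singular locus of its polar divisor, and the sets
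\[E'_\alpha\cap\Big(\{\partial G_\alpha=0\}\cup\bigcup_{\beta\in T_\alpha}E'_\beta\Big).\]

Let $\sigma$ be a set of at most $b$ walls, and let $t_0\in E'_\alpha\setminus\Sigma_\varphi$. We first show that $\|d\psi\|_\sigma$ is bounded below over a neighborhood of $t_0$. Over such a neighborhood, the walls in $T_\alpha$ contribute $\ll|d\pi(\xi)|$ to the norm, so we may delete them from $\sigma$. Since $E_\alpha$ is good, it is then independent of $\sigma$ over $K_1$. So $\partial$ extends to a derivation of $\C$ that kills $K_1\gen\sigma$.

Choose a smooth variety $Y$ over $K_1\gen\sigma$, proper over $W$, containing $B_0\setminus\bigcup\sigma$ as the complement of a simple normal crossing divisor. Choose it so that the maps $[1:m]$ and $[G_{\beta l}]_l$, for $\beta\in\sigma$, extend to morphisms to projective spaces. Then every local holomorphic vector field on $Y$ tangent to the boundary is locally bounded for $\|\cdot\|_\sigma$.

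Let $y\in Y$ lie over $t_0$. Applying $\partial$ to its coordinates gives a vector $\partial y$. This vector is tangent to the stratum through $y$, because the stratum is defined over $K_1\gen\sigma$. Applying $\partial$ to the equation $G_\alpha(\pi(y))=0$ gives
\[d(G_\alpha\circ\pi)(\partial y)=-(\partial G_\alpha)(t_0)\ne0.\]
As $\psi$ is a local equation of $E'_\alpha$ at $t_0$, it follows that $d\psi(\partial y)\ne0$. So near $y$ there is a vector field $\xi$ tangent to the boundary with $d\psi(\xi)=1$. The fiber of $Y$ over $t_0$ is compact, and the lower bound follows.

Consequently, for each real $\rho$, the infimum of $|\psi|+\|d\psi\|_\sigma$ over the region $|\psi|\le1$, $\lambda_\varphi\le\rho$ is positive. It is a monotone semialgebraic function of $\rho$. Since $\#\sigma\le b$, it is defined by a formula of bounded complexity. By quantifier elimination its graph lies on a plane curve of bounded degree, so it is $\gg\rho^{-u_0}$ with $u_0$ bounded. The same argument bounds $|d\psi(t)|$ from above.

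Finally, at a given point $m$, the norm $\|\xi\|$ is the maximum of the absolute values of finitely many linear forms in $\xi$. Select $b$ of them whose determinant has the largest absolute value. By Cramer's rule, the others are combinations of these with coefficients of absolute value at most $1$. So $\|\cdot\|\le b\|\cdot\|_\sigma$ on tangent vectors at $m$, for some $\sigma$ with $\#\sigma\le b$. Then $\|d\psi\|\ge\|d\psi\|_\sigma/b$, and the lemma follows.
\end{proof}

Polynomials of degree at most $\delta$ span a space of dimension at least $\binom{\delta+\nu}\nu$ on $W$. Vanishing on one $\Sigma_\varphi$ imposes at most a bounded multiple of $\delta^{\nu-2}$ conditions. So there is a polynomial $h$, nonzero on $W$ and vanishing on every $\Sigma_\varphi$, whose degree $\delta$ is at most a bounded multiple of $\sqrt\Lambda$. Put
\[V=U_1\cap B_0\cap\{h\circ\pi\ne0\},\qquad\lambda(t)=C_*\Big(1+|t|+\frac{(1+|t|)^\delta}{|h(t)|}\Big),\]
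where $C_*$ is sufficiently large in terms of all the data. Both $\lambda_\varphi$ and the local Lipschitz constant of $\log\lambda$ are $\ll\lambda/C_*$. Define the tubes
\[\Omega_\varphi(u)=\{m\in V:|\varphi|>\lambda^u\text{ at }\pi(m)\},\qquad\Omega(u)=\bigcup_\varphi\Omega_\varphi(u).\]

\begin{lemma}\label{tube}
For some bounded $u_1$, the restriction map $H^*(V,\cL^\vee)\to H^*(\Omega(u_1),\cL^\vee)$ is zero.
\end{lemma}
\begin{proof}
Let $u>u_0$ and $u'=u+2u_0+1$. For a nonempty set $\tau$ of test functions, let $\Omega_\tau$ denote the intersection of their tubes. We first show that restriction from $\Omega_\tau(u)$ to $\Omega_\tau(u')$ is zero on cohomology.

Fix $\varphi\in\tau$. Consider the part of $B_0$ that avoids the walls of $\varphi$ and on which $h\ne0$ and $|\psi|<\lambda^{-u_0}$. By Lemma \ref{transverse} and a partition of unity, it carries a smooth field $\xi$ of holomorphic tangent vectors with $d\psi(\xi)=1$ and $\|\xi\|<\lambda^{u_0}$. For $z\in\C$, let $\Psi_z$ be the time one flow of $z\xi$; it adds $z$ to $\psi$. For $m\in\Omega_\tau(u')$ and $|\zeta|\le1$ put
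\[\Xi(\zeta,m)=\Psi_{\zeta\psi(m)}\big(\Psi_{-\psi(m)}(m)\big).\]

Let $\lambda_0\ge C_*$ be the value of $\lambda$ at $m$. As long as $\lambda\le2\lambda_0$, the trajectory stays in the domain of $\xi$ and has length at most $2^{u_0+1}\lambda_0^{u_0-u'}$. Along it, $\log\lambda$ changes by at most $2\lambda_0$ times this length, which is less than $\log2$. So the flows exist, and $\lambda\le2\lambda_0$ throughout. For each $\varphi'\in\tau$, the second estimate of Lemma \ref{transverse} shows that $1/\varphi'$ changes by at most $2^{2u_0+1}\lambda_0^{-u-1}$. Thus $|1/\varphi'|$ stays below $(2\lambda_0)^{-u}$.

It follows that $\Xi$ maps $S^1\times\Omega_\tau(u')$ to $\Omega_\tau(u)$, and $\Xi(1,\cdot)$ is the inclusion. The disc $\Xi(\cdot,m)$ avoids the walls, and it meets the polar divisor of $\varphi$ once, transversally. So $\Xi^*\cL^\vee$ has nontrivial monodromy on every circle $S^1\times\{m\}$, and therefore has no cohomology. The restriction map factors through this cohomology and so is zero.

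Now compare the Mayer--Vietoris spectral sequences for the covers of $\Omega(u)$ and $\Omega(u')$ by the tubes. Restriction is zero on the $E_1$ terms, so it raises the filtration on the abutment by one step. The filtration on $H^a$ has $a+1$ steps, and $H^a(V,\cL^\vee)=0$ for $a>2b$. We may therefore take $u_1=u_0+1+(2b+1)(2u_0+1)$.
\end{proof}

\subsection{Weights}\label{secweights}
We now complete the proof of Proposition \ref{fibration} by finding a hyperplane section inside the tubes.

Let $\varphi_1,\dots,\varphi_\nu$ be one of the groups. Each coordinate of $W$ satisfies an equation of bounded degree over $\C[\varphi_1,\dots,\varphi_\nu]$. The product $P$ of the leading coefficients of these equations is nonzero, and
\[|P|(1+|t|)\ll\prod_l(1+|\varphi_l|)^{C_1}\]
with $C_1$ bounded. Multiply over the $\Lambda$ groups and use Lemma \ref{test}(2). At points where $|\varphi|\le\lambda^{u_1}$ for every test function, we get $(1+|t|)^\Lambda\prod|P|\ll\lambda^{u_2}$ for a bounded integer $u_2$. So at these points the function $\Phi=h^{u_2}\prod P$ satisfies
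\[|\Phi|\ll(1+|t|)^{u_2(\delta+1)-\Lambda}.\]
As $\delta$ is at most a bounded multiple of $\sqrt\Lambda$, we can fix a bounded $\Lambda$ for which the exponent is at most $-1$.

Let $W'\subset W$ be the complement of the poles of the test functions and of the zeros of $h$ and of the functions $P$. Put $V'=V\cap\pi^{-1}(W')$. Then $V$ and $V'$ are simple, $W'$ is affine, and $t\mapsto(\Phi(t),\Phi(t)t)$ is an immersion of $W'$ in an affine space. Under this immersion the complement of the open set $\{\max_\varphi|\varphi|>\lambda^{u_1}\}$ lies in a ball. Hence there is a Zariski-general hyperplane section $W''$ of $W'$ contained in that open set.

We use the formalism of weights for mixed Hodge modules \cite{Sa}. To have rational coefficients, replace $\cL$ by the sum of its Galois conjugates; this changes none of the weights, and Lemma \ref{tube} applies to each conjugate. Restrict $\pi$ to $V'\to W'$, and let
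\[\omega=\max_{t\in W}\big(\wt(V'\cap\pi^{-1}(t))+\td(t/K_2)\big).\]
Partition $W'$ into smooth connected affine strata $\iota:T\hookrightarrow W'$ on which the sheaves $R^a\pi_!\cL$ are locally constant. Each $T$ has a point $t$ with $\td(t/K_2)\ge\dim T$. So the perverse sheaves $\iota_!\iota^*R^a\pi_!\cL[\dim T]$ have weights at most $\omega$. The complex $R\pi_!\cL$ is a successive extension of their shifts. Hence every perverse cohomology sheaf of its Verdier dual $\mathcal K=R\pi_*\mathbb D\cL$ has weights at least $-\omega$.

Take a class in $H^a(V,\mathbb D\cL)$, and recall that $\mathbb D\cL$ is a shift and twist of $\cL^\vee$. By Lemma \ref{tube}, its image in $H^a(V',\mathbb D\cL)=H^a(W',\mathcal K)$ restricts to zero on $W''$. By \cite[Theorem 4.1.1]{dCM}, on an affine variety the kernel of restriction to a general hyperplane section is the image of $H^a(W',{}^p\tau_{\le a}\mathcal K)$. By Artin vanishing this last group injects into $H^0(W',{}^p\mathcal H^a\mathcal K)$, whose weights are at least $-\omega$.

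Dually, the image of $H^*_c(V',\cL)\to H^*_c(V,\cL)$ has weights at most $\omega$. The cokernel of this map injects into $H^*_c(V\setminus V',\cL)$. This proves Proposition \ref{fibration}.\qed

\subsection{Shared parameters}
\begin{lemma}\label{shared}
Suppose that for each $i$ the field $L_i\subset K\gen{x_i}$ is generated over $K$ by tuples each of which lies in $K\gen{x_{i'}}$ for some $i'\ne i$. Then
\[2\td(x/K)\le\sum_i\big(\td(x_i/K)+\td(x_i/L_i)\big).\]
\end{lemma}
\begin{proof}
Let $L_i^-$ and $L_i^+$ be generated over $K$ by the tuples with $i'<i$ and with $i'>i$ respectively. Adjoining the $x_i$ in increasing order, and then in decreasing order, gives
\[\td(x/K)\le\sum_i\big(\td(x_i/K)-\td(L_i^\pm/K)\big)\]
for both signs. Add the two inequalities and use $\td(L_i^-/K)+\td(L_i^+/K)\ge\td(L_i/K)$.
\end{proof}

\subsection{Splitting of admissible functions and nonsingular forms}
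\begin{lemma}\label{split}
Suppose that $(Q,R)$ splits $F$ modulo $e\ge2$ over $\C$, with $Q$ and $R$ closed and $n\ge2$.
\begin{enumerate}[label=(\arabic*)]
\item Let $F$ be admissible, $\dim Q\ge2n-1$ and $\dim R>n$. Then $Q=\{y-y'\in\mathfrak h\}$ and $R=\{m-m'\in\mathfrak l\}$, where $\mathfrak h$ is a hyperplane and $\mathfrak l$ is a line. Both are intersections of stabilizers of components of the divisor of $F$.
\item Let $F$ be a nonsingular form of degree at least $2$, with $n\ge3$. Then $F$ is admissible. If $\dim Q<2n$ and $\dim R<2n$, then $\dim Q+\dim R<3n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a field of definition for everything, and let $(y,y')$ and $(m,m')$ be independent generic points of $Q$ and $R$. Exchanging coordinates if necessary, assume that
\[p:=\td(y/K)\ge\td(y'/K),\qquad b:=\td(m/K)\ge\td(m'/K).\]
Let $\Gamma$ be the locus of $y$ over $K\gen{y'}$, and let $Z$ be the locus of $m$ over $K\gen{m'}$. Write $g\le p$ and $v\le b$ for their dimensions. Then $\dim Q\le p+g$ and $\dim R\le b+v$. For $(u,z)$ varying in $\Gamma\times Z$ we have
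\begin{equation}\label{factor}
F(u+z)=F(u+m')F(y'+z)\cdot(\text{an $e$th power}).
\end{equation}

We begin with an observation valid when $p=n$. Let $A$ be a prime divisor with $e\nmid\ord_AF$ that is not invariant under $Z-Z$. Then the subtraction map $A\times Z\to\A^n$ is dominant, hence generically smooth. So $Z$ meets $A-y$ generically transversally along a prime divisor $E$ of $Z$, and for $z$ generic on $E$ the point $(z+y,z)$ is generic on $A\times Z$ over $K\gen{m'}$. By \eqref{factor}, $F(y'+\cdot)$ has a zero or a pole along $E$. Thus $E$ is defined over $K\gen{y',m'}$. Over this field $y$ is generic on $\Gamma$, so
\begin{equation}\label{sumset}
E+\Gamma\subset A.
\end{equation}
Suppose also that $b=n$. Then $\td(y,z/K)=2n-1$, so $z$ is generic on $A-y$ over $K\gen y$. It remains generic over $K\gen{y,y'}$, because $(m',z)$ is independent of $y'$ over $K\gen y$. Hence
\begin{equation}\label{invariant}
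\text{if $b=n$, then $A$ is invariant under }\Gamma-y.
\end{equation}

(1) Here $p=n$, $g\ge n-1$ and $v\ge1$. The stabilizers of the components of the divisor of $F$ are linear subspaces with trivial intersection. So some component $A$ is not invariant under $Z-Z$. For every such $A$, \eqref{sumset} gives $g=n-1$ and $\Gamma=A-z$ for all $z\in E$. These components are therefore translates of $\Gamma$, and so all components are invariant under $E-E$. Thus $E$ is a point. This gives $v=1$, and then $b=n$. By \eqref{invariant}, $\Gamma$ is a coset of a hyperplane $\mathfrak h$, the stabilizer of $A$. The common stabilizer $\mathfrak l$ of the components invariant under $Z-Z$ meets $\mathfrak h$ trivially. So $\mathfrak l$ is a line and $Z$ is a coset of it. The descriptions of $Q$ and $R$ follow by comparing dimensions.

(2) The hypersurface $A=\{F=0\}$ is reduced and irreducible. Its only singular point is the origin, so its stabilizer is trivial and $F$ is admissible. The gradient map $\nabla F$ is finite.

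We first show that $g+v\le n+1$. Suppose that some component of the zero divisor of $F(u+z)$ on $\Gamma\times Z$ dominates both factors. By \eqref{factor} it is a multiple component. So for general $u$, the map $\nabla F$ sends a $(v-1)$-dimensional subset of $u+Z$ into the annihilator of $T_u\Gamma$, which has dimension $n-g$. If there is no such component, then $F(u+z)$ is a unit on a product of dense open sets, so it equals $F'(u)F''(z)$ by Rosenlicht's lemma. In that case $\nabla F(u+Z)$ lies in the space of covectors whose restriction to $T_u\Gamma$ is a multiple of $dF'(u)$. This space has dimension at most $n-g+1$. Either way $g+v\le n+1$.

Now suppose that $\dim Q+\dim R\ge3n$. Then $g,v\ge1$ and $p+b\ge2n-1$, so by symmetry we may take $p=n$. By \eqref{invariant} we have $b\ne n$. Hence $b=n-1$ and $g+v=n+1$. By \eqref{sumset}, $\nabla F$ maps $E+y$ into the annihilator of $T_y\Gamma$, whose dimension is $n-g=\dim E$. So $E+y$ is a component of the preimage of a linear space, and is therefore a cone. This gives $z+y\in T_zZ$ for generic $z\in E$. As $(z+y,z)$ is generic on $A\times Z$, we conclude that $A\subset T_zZ$. But $T_zZ$ is a proper linear subspace, since $v\le n-1$. This is a contradiction.
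\end{proof}

\subsection{Splitting of generic polynomials}
Put $\gamma_1(F,e)=\min_{\dim R>n}\gamma(F,e;R)$. Theorem \ref{main}(b) allows us to determine this number from a single value of $r$.

\begin{lemma}\label{generic}
Let $\mathcal V$ be as in Theorem \ref{cases}(a), and let $e\ge2$. There is a nonzero integer polynomial $\mathfrak D_e$ on $\mathcal V$ such that $\gamma_1(F,e)=n$ for every $F\in\mathcal V$ over a finite field with $\mathfrak D_e(F)\ne0$.
\end{lemma}
\begin{proof}
Work over a finite field with a character $\chi$ of order $e$. Take $r=2n$, all $F_i$ equal to $F$, and $n$ copies each of $\chi$ and $\ov\chi$. Let $X^0$ be the set of $x$ in which each $x_i$ equals another one. It has codimension $n^2$. Put $w=nr+1$, so that $2wr\le9n^3\le D$. We claim that, uniformly for $x\notin X^0$ and with $q=\#k$,
\begin{equation}\label{moment}
\sum_{F\in\mathcal V(k)}|S_k(x)|^{2w}\ll q^{\dim\mathcal V+nw}.
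\end{equation}

Some value $a$ occurs only once among the $x_i$. The product of all the characters is trivial, so there is a second value $a'$ whose characters have nontrivial product. Discard from $S_k(x)$ the $O(q)$ points $m$ on the lines joining two distinct points $-x_i$; this is harmless because $n\ge2$. For the remaining $m$, distinct values of $x_i$ give linearly independent pairs of vectors $m+x_i$.

Expand the power as a sum over $m^{(1)},\dots,m^{(2w)}$. The values of $F$ at any $2wr$ distinct points are independent and uniformly distributed, provided in the case of forms that the points are pairwise non-proportional. So the sum over $F$ vanishes unless, for every $l$, each of $m^{(l)}+a$ and $m^{(l)}+a'$ is proportional to some $m^{(l')}+x_i$ with $l'\ne l$. This places $m^{(l)}$ on two distinct lines, each determined by another of the points. Fix the pattern of indices, and count the tuples twice, choosing the points first in increasing and then in decreasing order. For each $l$, the product of the two numbers of choices is at most $\max\{q^n,q^2\}=q^n$. So there are $O(q^{nw})$ tuples, which proves \eqref{moment}.

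We now use Xu's dichotomy \cite[\S3.3]{Xu}. The variety $\mathcal V\times(\A^{nr}\setminus X^0)$ is a finite union of smooth strata $Y$ on which $S_k$ is a difference of trace functions of direct sums of pure lisse sheaves of integer weights. On each such $Y$, either $S_k=O(q^{n/2})$ for all $k$, or
\[\limsup_{q\to\infty}\ q^{-\dim Y-(n+1)w}\sum_{Y(k)}|S_k|^{2w}\ge1.\]
In the second case \eqref{moment} gives $\dim Y\le\dim\mathcal V+nr-w<\dim\mathcal V$. So for $F$ in a dense open subset of $\mathcal V$, square root cancellation holds outside $X^0$. Theorem \ref{main}(b) then gives $n^2\le n\gamma_1(F,e)+n-1$, that is, $\gamma_1(F,e)=n$.

This holds in every characteristic prime to $e$. A splitting pair in characteristic zero spreads out, so we also have $\gamma_1(F,e)=n$ for a complex $F$ with algebraically independent coefficients. Fix an even $r_1>2(c+n)$, and consider the balanced family with $r_1$ copies of this $F$. By \S\ref{seclower} it satisfies $\codim X_1\ge nr_1/2-c$. By the constructibility in \S\ref{constr}, the same inequality holds over finite fields wherever a suitable nonzero integer polynomial $\mathfrak D_e$ does not vanish. For such $F$, Theorem \ref{main}(b) gives
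\[\gamma_1(F,e)\,r_1/2+n-1\ge nr_1/2-c,\]
which forces $\gamma_1(F,e)=n$.
\end{proof}

\end{document}
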